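# A common Soft Wall background for the scalar meson and scalar glueball correlators of QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Soft Wall model with a general warp factor and dilaton, keeping only bulk-to-boundary propagators that are regular in the infrared. The power corrections in the vector, scalar meson and scalar glueball channels obey one background-independent identity in each dimension, and no other constraint. We construct a single background that has exactly the linear Soft Wall masses for scalar mesons and glueballs and no dimension two condensate. It reproduces any prescribed power corrections to all orders in both scalar channels, together with the Low Energy Theorem. No smooth dilaton in undeformed $AdS_5$ can do so.

## 1 Introduction

At large $N_c$ a confining gauge theory is expected to behave as a theory of strings [1], an idea which the $AdS$/CFT correspondence [2] realizes for a conformal theory. In $AdS$/QCD the five-dimensional background is deformed so as to describe hadrons. The Soft Wall model [3] obtains linear Regge trajectories from a dilaton $\Phi=c^2z^2$, with $c\simeq385$ MeV. Its scalar sector, worked out in [4–6] and summarized in [7], has the meson and glueball masses

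$$m_{S_n}^2=c^2(4n+6),\qquad m_{G_n}^2=c^2(4n+8).\tag{1}$$

The correlation functions are less satisfactory. Both contain a dimension two term that is absent from the operator product expansion (OPE). They give different gluon condensates, and some higher terms have the wrong sign. The remedy proposed in [5, 7] is to add the solution of the bulk equation that diverges in the infrared. It was argued in [8] that this solution must be discarded, and in [9] that its arbitrary coefficient makes the model lose its predictive power.

One can instead deform the background. Hirn, Rius and Sanz [10] related powers of $z$ in the metric to vector and axial condensates in the Hard Wall model. Cappiello, D'Ambrosio and Greynat [11] matched the Soft Wall vector OPE through dimension six, the spectrum being exactly linear only at zeroth order in their deformation. Afonin [12] removed the vector dimension two term in a model without a wall. Isospectral deformations were introduced into $AdS$/QCD in [13], and a bulk is reconstructed from one two-point function by inverse scattering in [14].

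Here we require one metric and one dilaton to serve several channels. Section 2 determines all the power corrections that such a background can produce. Section 3 removes the dimension two terms in closed form without changing (1). Section 4 matches both scalar correlators to all orders, again without changing (1). To our knowledge these three results are new. As in [7], the background is not dynamical and the Wilson coefficients carry no radiative logarithms.

## 2 Scalar and vector condensates in a general Soft Wall background

We set $c$ and the $AdS$ radius to one and take

$$ds^2=e^{2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2),\qquad A=-\ln z+a(z),\qquad \Phi=b(z)+3a(z).$$

The functions $a$ and $b$ are smooth, even and zero at $z=0$. Their Taylor series are $\sum_{k\ge1}a_kz^{2k}$ and $\sum_{k\ge1}b_kz^{2k}$. The original model has $a=0$ and $b=z^2$.

The bulk actions are those of [7], weighted by $\sqrt{-g}\,e^{-\Phi}$. They describe a scalar with $m_5^2=-3$ for the mesons, a massless scalar for the glueballs, and a transverse vector. Put $b_V=b+2a$ and

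$$\Omega_G=z^{-3/2}e^{-b/2},\qquad \Omega_V=z^{-1/2}e^{-b_V/2}.$$

Multiplying the scalars by $\Omega_G$ and the vector by $\Omega_V$ brings the equations of motion to the form $-y''+Vy=-q^2y$, with

$$V_G=\frac{\Omega_G''}{\Omega_G},\qquad V_S=V_G-3e^{2A},\qquad V_V=\frac{\Omega_V''}{\Omega_V}.\tag{2}$$

We also need the partner potentials $V^+_{G,V}=\Omega_{G,V}(1/\Omega_{G,V})''$. All five potentials have the form

$$V=\frac{\nu^2-1/4}{z^2}+U(z),$$

with $U$ smooth and even. The index is $\nu=2$ for $V_G$, $\nu=1$ for $V_S$, $V_V$ and $V_G^+$, and $\nu=0$ for $V_V^+$. We call the background *confining* if the five potentials tend to $+\infty$ and $\Omega_{G,V}$ tend to zero as $z\to\infty$. Only such backgrounds are considered.

The normalized modes behave as $\varphi_n\simeq\gamma_nz^{\nu+1/2}$ near the boundary. With the propagator that is regular in the infrared, the correlator is $\sum_nF_n^2/(q^2+m_n^2)$, where $F_n=2\nu\gamma_n$. This holds up to a polynomial and an overall factor fixed by perturbation theory; in the vector channel the sum represents $-q^2\Pi_V$.

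We define the Borel sum rules

$$\begin{aligned}
\mathcal B_S&=2\tau^2\sum_nF_{S_n}^2e^{-\tau m_{S_n}^2}\sim1+\sum_{k\ge1}s_k\tau^k,\\
\mathcal B_G&=8\tau^2\sum_n\frac{F_{G_n}^2}{m_{G_n}^2}e^{-\tau m_{G_n}^2}\sim1+\sum_{k\ge1}g_k\tau^k,\\
\mathcal B_V&=2\tau\sum_n\frac{F_{V_n}^2}{m_{V_n}^2}e^{-\tau m_{V_n}^2}\sim1+\sum_{k\ge1}v_k\tau^k .
\end{aligned}\tag{3}$$

The existence of these expansions as $\tau\to0$ is shown below. A Laplace transform then gives, up to contact terms,

$$\begin{aligned}
\Pi_S(q^2)&\propto q^2\ln q^2-s_1\ln q^2+\sum_{k\ge2}\frac{(k-2)!\,s_k}{(q^2)^{k-1}},\\
\frac{\Pi_G(0)-\Pi_G(q^2)}{q^2}&\propto q^2\ln q^2-g_1\ln q^2+\sum_{k\ge2}\frac{(k-2)!\,g_k}{(q^2)^{k-1}},\\
\Pi_V(q^2)&\propto-\ln q^2+\sum_{k\ge1}\frac{(k-1)!\,v_k}{(q^2)^{k}} .
\end{aligned}$$

Thus $s_k$, $g_k$ and $v_k$ are the power corrections of dimension $2k$. The polynomial coefficient given to the infrared-divergent solution in [5, 7] is a contact term and changes none of them.

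Let $\mathcal G=\langle\frac{\alpha_s}{\pi}G^2\rangle$. For $N_c=3$ and massless quarks, leading-order QCD gives [5, 15, 16]

$$s_1=g_1=v_1=0,\qquad s_2=v_2=\frac{\pi^2}{3}\mathcal G,\qquad g_2=\frac{\Pi_G(0)-C_4\mathcal G}{C_0}.\tag{4}$$

Here $C_0=2\beta_1^2\alpha_s^2/\pi^4$, $C_4=4\beta_1^2\alpha_s/\pi$, and $\beta_1=-11/2$ for $n_F=0$. The Low Energy Theorem is $\Pi_G(0)=-16\beta_1\mathcal G$.

To compute (3), note that for $\mathcal A=\partial_z-\Omega'/\Omega$ the operators $\mathcal A^\dagger\mathcal A$ and $\mathcal A\mathcal A^\dagger$ have the potentials $V$ and $V^+$. Neither has a zero mode, because $\Omega$ is not normalizable at the origin and $1/\Omega$ is not normalizable at infinity. They therefore have the same spectrum. The normalized modes of $V^+$ are $\mathcal A\varphi_n/m_n\simeq(F_n/m_n)z^{\nu-1/2}$. Each sum in (3) is thus proportional to $\sum_n\gamma_n^2e^{-\tau m_n^2}$, for $V_S$, $V_G^+$ and $V_V^+$ respectively.

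An operator of index $\nu$ is the radial part of $-\Delta+U$ in $2\nu+2$ dimensions, where only radial modes are nonzero at the origin. The Feynman–Kac formula [17] for the heat kernel at the origin gives

$$\sum_n\gamma_n^2e^{-\tau m_n^2}=\frac{2}{\nu!\,(4\tau)^{\nu+1}}\;\mathbb E\exp\Big[-\tau\int_0^1U\big(\sqrt\tau\,|\omega_\theta|\big)\,d\theta\Big].\tag{5}$$

Here $\omega_\theta$ is a Brownian bridge from $0$ to $0$, with variance $2\theta(1-\theta)$ per component. The three functions $\mathcal B$ are exactly the expectation values in (5).

Since $U$ is bounded below, paths with $\max|\omega|>\tau^{-1/4}$ contribute less than any power of $\tau$. On the other paths we may insert the Taylor series $U\sim\sum_kU_kz^{2k-2}$. This yields the usual heat kernel expansion $1+\sum_kh_k\tau^k$. From $\mathbb E|\omega_\theta|^{2j}=(\nu+1)_j\,[4\theta(1-\theta)]^j$ we obtain

$$h_1=-U_1,\qquad h_2=\tfrac12U_1^2-\tfrac23(\nu+1)U_2,\qquad h_k=-4^{k-1}(\nu+1)_{k-1}\frac{(k-1)!^2}{(2k-1)!}\,U_k+\dots$$

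The dots denote a polynomial in coefficients of lower order. It is homogeneous of weight $k$ when a coefficient of order $j$ is given weight $j$.

The relevant functions are

$$U_G^+=\frac{3b'}{2z}+\frac{b'^2}{4}+\frac{b''}{2},\qquad U_S=U_G^+-b''-\frac{3(e^{2a}-1)}{z^2},\qquad U_V^+=\frac{b_V'}{2z}+\frac{b_V'^2}{4}+\frac{b_V''}{2}.$$

With $\kappa_k=4^{k-1}k!\,(k-1)!^2/(2k-1)!$ they give

$$\begin{aligned}
g_k&=-2k(k+1)\kappa_kb_k+\dots,\\
s_k&=-\kappa_k\big[2k(2-k)b_k-6a_k\big]+\dots,\\
v_k&=-2k\kappa_k(b_k+2a_k)+\dots
\end{aligned}\tag{6}$$

The leading term of $v_k$ agrees with [10]. The first two orders are, in full,

$$\begin{aligned}
g_1&=-4b_1,&g_2&=\tfrac{20}{3}b_1^2-16b_2,\\
s_1&=-2b_1+6a_1,&s_2&=\tfrac23b_1^2-12a_1b_1+26a_1^2+8a_2,\\
v_1&=-2(b_1+2a_1),&v_2&=\tfrac43(b_1+2a_1)^2-\tfrac{16}{3}(b_2+2a_2).
\end{aligned}\tag{7}$$

For the original model they reproduce the known values $s_2=2/3$ and $g_2=20/3$ [4–6].

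The first two lines of (6) can be solved recursively for $b_k$ and $a_k$. Substitution in the third line gives

$$3v_k+2k\,s_k-\frac{3+4k-2k^2}{k+1}\,g_k=P_k(s_1,g_1,\dots,s_{k-1},g_{k-1}).\tag{8}$$

The polynomial $P_k$ has weight $k$ and does not depend on the background. From (7),

$$P_1=0,\qquad P_2=\tfrac16(2s_1-g_1)(10s_1-g_1).$$

Conversely, by Borel's lemma any coefficients $a_k$, $b_k$ are the Taylor coefficients of smooth even functions that equal $0$ and $z^2$ for $z\geq1$. Such a background is confining. We have proved the following.

*Three series of power corrections $(s_k)$, $(g_k)$, $(v_k)$ come from one confining background if and only if they satisfy (8) for every $k$.*

Without dimension two terms, $P_2$ and $P_3$ vanish by homogeneity, and the first identities are

$$g_2=3v_2+4s_2,\qquad g_3=-4v_3-8s_3.\tag{9}$$

Two consequences follow for QCD. First, if the metric is $AdS_5$, then (7) gives $s_2=s_1^2/6$. *Whatever the smooth dilaton, the gluon condensate of the scalar meson channel vanishes when the dimension two condensate does.* The warp factor has to be deformed.

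Second, inserting (4) into (9) gives a low energy relation valid for every background that matches the three OPEs through dimension four:

$$\Pi_G(0)=\Big(C_4+\frac{7\pi^2}{3}C_0\Big)\mathcal G .$$

For $\mathcal G\neq0$ it coincides with the Low Energy Theorem if and only if

$$\frac73\Big(\frac{\alpha_s}{\pi}\Big)^2+2\,\frac{\alpha_s}{\pi}=\frac{16}{11},\qquad\text{that is,}\qquad\alpha_s\simeq1.48 .\tag{10}$$

This is close to the value $1.5$ adopted in [7], but leading-order coefficients are not reliable at such a coupling. The safe conclusion is that no background matches all three channels and the theorem at weak coupling. The two scalar channels alone are unconstrained, and we now match them while keeping their masses.

## 3 Scalar mesons and glueballs without a dimension two condensate

We use the Darboux transformation [18, 19]. Let $H$ have index $\nu$ and a positive discrete spectrum. Let $u\simeq z^{\nu+1/2}$ solve $Hu=0$; this solution is positive by Sturm's theorem.

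With $\mathcal D=\partial_z-u'/u$ we have $H=\mathcal D^\dagger\mathcal D$. The operator $\mathcal D\mathcal D^\dagger=H-2(\ln u)''$ has index $\nu+1$. Neither $u$ nor $1/u$ is normalizable, so it has the same spectrum as $H$. Its normalized modes are

$$\frac{u}{m_n}\Big(\frac{\varphi_n}{u}\Big)'\simeq-\frac{\gamma_nm_n}{2\nu+2}\,z^{\nu+3/2}.$$

The transformation therefore multiplies $\gamma_n^2$ by $m_n^2/(2\nu+2)^2$.

Write $t=z^2$ and start from the two-dimensional oscillator

$$V=-\frac1{4z^2}+z^2+4\mu-2,\qquad m_n^2=4(n+\mu),\qquad\gamma_n^2=2,\qquad u=z^{1/2}e^{-t/2}\,{}_1F_1(\mu;1;t).$$

For the mesons we take $\mu=3/2$. Then $u=z^{1/2}e^{t/2}f$ with $f={}_1F_1(-\frac12;1;-t)$, and one transformation gives

$$V_S^0=\frac{3}{4z^2}+z^2+2-2(\ln f)'',\qquad\gamma_n^2=\frac{m_n^2}{2}.\tag{11}$$

Primes always denote derivatives in $z$.

For the glueballs we take $\mu=2$, so that $u=z^{1/2}e^{t/2}(1+t)$, and we transform twice. The regular zero-energy solution for the second step is $I/u$, where

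$$I=\int_0^zu^2\,dz=\tfrac12e^tw,\qquad w=1+t^2-e^{-t}.$$

The result is

$$V_G^0=-\frac1{4z^2}+z^2+2-2(\ln w)'',\qquad\gamma_n^2=\frac{m_n^4}{32}.\tag{12}$$

The decaying zero-energy solution of (12) is $u/I$, which we identify with $\Omega_G$ up to normalization. By (2), the two potentials come from the background

$$b^0=t+2\ln\frac{w}{t(1+t)},\qquad 3e^{2a^0}=-1-2z^2(\ln w)''+2z^2(\ln f)'',\tag{13}$$

provided that the last expression is positive. This is the condition for the two channels to share a metric, and we now prove it.

The function $f$ obeys $f''+(1/z+2z)f'=2f$. Its series and Kummer's transformation give

$$f'=ze^{-t}\,{}_1F_1(\tfrac32;2;t)\ge0,\qquad f''=e^{-t}\,{}_1F_1(\tfrac12;2;t)>0.$$

Hence $0\le zf'/f\le2t/(1+2t)$, and

$$z^2(\ln f)''\ge-\Big(\frac{2t}{1+2t}\Big)^2\ge-\frac{t}{1+t}.\tag{14}$$

Next put $\sigma=zw'/w=2t(2t+e^{-t})/w$. Since $zI'/I=2t+\sigma$ and $zI''/I'=1+2t+4t/(1+t)$, we have

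$$\Theta\equiv-z^2(\ln w)''=2t+(2t+\sigma)\Big(\sigma-1-\frac{4t}{1+t}\Big).$$

At fixed $t$, the right-hand side increases with $\sigma$ for $\sigma\ge2$.

Let $D=4+2t+t^2$. On clearing denominators, the inequality $\sigma\ge4-8/D$ becomes

$$e^t(4+4t-2t^2)\le4+8t+4t^2+t^3 .$$

It holds because the Taylor coefficients of the left-hand side are $(4+6k-2k^2)/k!$. These equal $4,8,4,\frac23$ for $k\le3$ and are negative for $k\ge4$. As $4-8/D\ge2$, we may substitute this bound and obtain

$$\Theta\ge4-\frac{8(t+3)}{D}+\frac{8t}{(1+t)D}+\frac{64}{D^2}.$$

Together with (14), this gives

$$3e^{2a^0}\ \ge\ \frac{11(t^2-2)^2+5t^5+8t^3+32t+4}{(1+t)D^2}.\tag{15}$$

The right-hand side is positive and tends to $5$ at infinity. It is therefore bounded below by a positive constant.

The functions $a^0$ and $b^0$ are smooth and even, with

$$a^0=-\tfrac{11}{12}z^4+O(z^6),\qquad b^0=\tfrac{13}{12}z^4+O(z^6).$$

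At large $z$ one has $e^{2a^0}=\frac53+O(z^{-2})$ and $b^0=z^2+O(z^{-2})$, and these expansions can be differentiated. The background is thus confining, and its dilaton is still quadratic in the infrared.

Restoring $c$ and summing over the poles, we reach the following result.

*The background (13) has exactly the masses (1). Up to contact terms, its correlators are*

$$\Pi_S\propto q^2\,\psi\Big(\frac{q^2}{4c^2}+\frac32\Big),\qquad\Pi_G\propto-q^4\,\psi\Big(\frac{q^2}{4c^2}+2\Big),\tag{16}$$

*where $\psi=\Gamma'/\Gamma$. It has no dimension two condensate in any of the three channels.*

The last statement follows from (7), since $a_1=b_1=0$. Digamma correlators are a familiar four-dimensional ansatz [20]; here two of them follow from a common metric and dilaton. The meson decay constants are $F_{S_n}^2=\frac{N_c}{\pi^2}c^4(n+\frac32)$, in place of $\frac{N_c}{\pi^2}c^4(n+1)$ [4].

In both scalar channels the sum rule is

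$$\mathcal B=4\tau^2\sum_nm_n^2e^{-\tau m_n^2}\sim\sum_{k\ge0}(1-k)\,B_k(\mu)\frac{(-4\tau)^k}{k!},\tag{17}$$

with $B_k$ the Bernoulli polynomials. This gives $s_2=-22/3$ and $g_2=-52/3$, in agreement with the values $8a_2$ and $-16b_2$ from (7). These are not yet the QCD values, so a further deformation is needed.

## 4 Implementing the $AdS$/QCD duality to all orders in the scalar sector

We now change the residues of (16) at fixed masses. The changes must produce infinitely many prescribed condensates while keeping $V_G-V_S$ positive.

Let $H$ be the operator with potential (11) or (12), and write $\lambda_n=m_n^2$. Its potential is $(\nu^2-\frac14)/z^2+z^2$ plus a smooth even function that is bounded together with all its derivatives. Below, $C$ denotes constants independent of the deformation and of the spectral cutoff $\Lambda$.

### The deformation

Given numbers $|\epsilon_n|\le\frac12$, define

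$$E=\mathrm{diag}(\epsilon_n),\qquad J_{mn}(z)=\int_0^z\varphi_m\varphi_n,\qquad W=(1+EJ)^{-1}E,$$

and

$$\delta V=-2(\varphi^TW\varphi)'=-4\,\varphi'^TW\varphi+2(\varphi^TW\varphi)^2 .\tag{18}$$

If only finitely many $\epsilon_n$ are nonzero, then $\delta V=-2[\ln\det(1+EJ)]''$. This is the Gelfand–Levitan transformation [21], treated for singular endpoints in [19]. It leaves all eigenvalues unchanged and replaces $\gamma_n^2$ by $(1+\epsilon_n)\gamma_n^2$.

We need it for sequences $\epsilon_n$ that decrease faster than any power of $n$. Taking $\mathrm{sgn}\,0=1$, write

$$W=|E|^{1/2}\big(\mathrm{sgn}\,E+|E|^{1/2}J|E|^{1/2}\big)^{-1}|E|^{1/2}.$$

Since $0\le J\le1$, the middle factor has norm at most $2$. Therefore

$$|\delta V|\le8\sqrt{X_0X_1}+8X_0^2,\qquad X_0=\sum_n|\epsilon_n|\varphi_n^2,\qquad X_1=\sum_n|\epsilon_n|\varphi_n'^2.\tag{19}$$

The functions $z^{-\nu-1/2}\varphi_n$ are eigenfunctions of an oscillator in $2\nu+2$ dimensions, perturbed by a bounded potential with bounded derivatives. They are Schwartz functions, and each of their seminorms grows at most polynomially in $n$. It follows that $\delta V$ is smooth and even, is $O(z^{2\nu})$ at the origin, and decreases rapidly with all its derivatives.

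For the same reason, truncating the sequence gives potentials that converge uniformly to $\delta V$. The right-hand side of (5) is continuous under uniform convergence. The statement on eigenvalues and residues therefore holds in the limit, and (17) becomes

$$\mathcal B=4\tau^2\sum_n(1+\epsilon_n)\lambda_ne^{-\tau\lambda_n}.$$

The coefficients of $1$ and $\tau$ are unchanged. The coefficient of $\tau^{k+2}$ is shifted by $4(-1)^k\mathcal M_k/k!$, where

$$\mathcal M_k=\sum_n\epsilon_n\lambda_n^{k+1},\qquad k\ge0.\tag{20}$$

### Its effect on the metric

By (2), we must control $z^2\delta V$ uniformly in $z$. Let $y$ lie in the unit ball of the span of the modes with $\lambda_n\le\Lambda$, where $\Lambda\ge1$. From $\langle y,Hy\rangle\le\Lambda$ and $\nu\geq1$ we get

$$\|y'\|+\|y/z\|+\|zy\|\le C\Lambda^{1/2}.$$

Let $Y_k$ be the supremum of $\|z^ky\|$ over this ball, which also contains $Hy/\Lambda$. The identity

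$$\int z^{2k}yHy=\int z^{2k}(y'^2+Vy^2)-k(2k-1)\int z^{2k-2}y^2$$

gives $Y_{k+1}^2\le(\Lambda+C)Y_k^2+k(2k-1)Y_{k-1}^2$. Hence $Y_k\le C\Lambda^{k/2}$ for $k\le4$. The equation $y''=Vy-Hy$ then gives $\|zy''\|\le C\Lambda^{3/2}$.

Integrating $(z^ky^2)'$ and $(zy'^2)'$ from $z$ to infinity, we find $z^ky^2\le C\Lambda^{(k+1)/2}$ and $zy'^2\le C\Lambda^2$. Taking the supremum over $y$ at fixed $z$ yields

$$z^k\sum_{\lambda_n\le\Lambda}\varphi_n^2\le C\Lambda^{(k+1)/2}\quad(0\le k\le4),\qquad z\sum_{\lambda_n\le\Lambda}\varphi_n'^2\le C\Lambda^2.\tag{21}$$

We measure the deformation by the sequence

$$\eta_j=4^j\max\{|\epsilon_n|:2^j\le\lambda_n<2^{j+1}\},$$

with $\eta_j=0$ for an empty block. Applying (21) to each block gives $zX_0\le C\|\eta\|_\infty$ and $zX_1\le C\|\eta\|_1$. The cases $k=0$ and $k=4$ give in addition

$$z^3X_0\le C\sum_j\eta_j\min(\rho_j^3,\rho_j^{-1})\le C\|\eta\|_\infty,\qquad\rho_j=2^{-j/2}z .$$

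Inserting these bounds in (19), we obtain

$$\sup_zz^2|\delta V|\le C\Big(\sqrt{\|\eta\|_\infty\|\eta\|_1}+\|\eta\|_\infty^2\Big).\tag{22}$$

### Prescribing the condensates

Fix arbitrary target values for all the $\mathcal M_k$, an integer $N\ge1$ and a number $\delta_0>0$. We construct $\epsilon=\sum_{k\ge0}\epsilon^{(k)}$, with every term supported on $n\ge N$.

The moment $\mathcal M_0$, which controls the gluon condensate, is the delicate one. It forces $\|\eta\|_1$ to stay of order one, but it can be spread over many blocks. For an integer $K>3$, take

$$\epsilon^{(0)}_n=\frac{\theta_0}{\lambda_n^2}\quad(N\le n<KN),\qquad\theta_0=\mathcal M_0\Big/\sum_{N\le n<KN}\lambda_n^{-1}.$$

Then $|\theta_0|\le4|\mathcal M_0|/\ln(K/3)$, and at most $\log_2K+2$ blocks are occupied. As $K\to\infty$, $\|\eta^{(0)}\|_\infty$ tends to zero while $\|\eta^{(0)}\|_1$ remains bounded.

For $k\ge1$, let $r_k$ be the target $\mathcal M_k$ minus the $k$-th moment of $\epsilon^{(0)}+\dots+\epsilon^{(k-1)}$. For an integer $N_k\ge N$, take

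$$\lambda_n\epsilon_n^{(k)}=\frac{(-1)^{k-i}\,r_k}{k!\,4^kN_k^{k+1}}\binom ki\qquad\text{for }(i+1)N_k\le n<(i+2)N_k,\quad i=0,\dots,k.$$

Because $\lambda_n$ is linear in $n$, the $l$-th moment of $\epsilon^{(k)}$ is a sum of $k$-th finite differences of $\lambda^l$. It vanishes for $l<k$ and equals $r_k$ for $l=k$. Moreover $\epsilon^{(k)}_n=O(N_k^{-k-2})$ at fixed $k$. We can thus choose $N_k$ so large that

$$\sup_n\lambda_n^{k+1}|\epsilon^{(k)}_n|\le2^{-k}\delta_0,\qquad\|\eta^{(k)}\|_1\le2^{-k}\delta_0 .$$

The first bound shows that $\epsilon$ decreases faster than any power and that its moments can be summed term by term. They take the target values. The second bound shows that $\|\eta\|_\infty$ can be made arbitrarily small while $\|\eta\|_1$ stays bounded, by taking $K$ large and $\delta_0$ small. Then $|\epsilon_n|\le\frac12$, and (22) makes $\sup_z z^2|\delta V|$ as small as we wish.

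### The background

We perform this construction in both channels and set

$$3e^{2a}=3e^{2a^0}+z^2(\delta V_G-\delta V_S).\tag{23}$$

By (15), the right-hand side is positive for small enough deformations. The function $a$ is then smooth, even and zero at the origin.

It remains to recover the dilaton. Since $b^0=O(z^4)$, the regular part $U$ of $V_G^0$ is $O(z^4)$, and so is $\delta V_G$. The regular zero-energy solution of $V_G=V_G^0+\delta V_G$ is therefore $u=z^{5/2}(1+O(z^6))$, with a smooth even bracket. It is positive because the spectrum is positive. Define

$$\Omega_G=4u\int_z^\infty\frac{dz'}{u(z')^2}=z^{-3/2}e^{-b/2}.\tag{24}$$

The integrand has no $1/z'$ term, so no logarithm appears. Hence $b$ is smooth, even and zero at the origin. Equations (23) and (24) define $A$ and $\Phi$, and (2) returns the two deformed potentials.

At large $z$ we have $V_G=z^2+O(1)$, with a remainder whose derivatives are bounded. The decaying solution thus has $p=-\Omega_G'/\Omega_G=z+O(1/z)$, and $p'=p^2-V_G=O(1)$. Also $A'=O(1/z)$ and $A''=O(1/z^2)$. All five potentials are consequently $z^2+O(1)$, so the background is confining. By the min–max principle its vector masses are $m_{V_n}^2=4c^2n+O(c^2)$. This completes the proof of our main result.

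*Let $s_k$ and $g_k$, $k\ge2$, be arbitrary real numbers. For every $N$ and every $\delta>0$ there is a smooth confining background with the following properties, for propagators that are regular in the infrared:*

1. *All scalar meson and scalar glueball masses are exactly those of (1).*
2. *There is no dimension two condensate, and the power corrections of the two scalar correlators are $s_k$ and $g_k$ to all orders.*
3. *The first $N$ decay constants in both channels are those of (16), and $|e^{2a}/e^{2a^0}-1|<\delta$ everywhere.*

*Its vector power corrections are given by (8). Hence any three OPEs without dimension two terms that can share a background can share one with the masses (1).*

For QCD we choose

$$s_2=\frac{\pi^2}{3}\mathcal G,\qquad g_2=-\frac{(16\beta_1+C_4)\,\mathcal G}{C_0},$$

and read the higher coefficients from the two OPEs. The constant contact term that sets $\Pi_G(0)=-16\beta_1\mathcal G$ then also sets the constant term of the OPE to $C_4\mathcal G$. Both scalar correlators and the Low Energy Theorem are reproduced with a single gluon condensate, for example $0.012$ GeV$^4$, and for any $\alpha_s$. In [7] the two channels gave $0.004$ and $0.007$ GeV$^4$. The negative dimension six term of the meson correlator and the dimension eight term of the glueball correlator, whose signs the original model misses, are matched as well. The vector channel yields the same $\mathcal G$ precisely when (10) holds.

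The matching is asymptotic. The construction may alter the residues of highly excited states, and we have no estimate of the momentum beyond which a truncated OPE is accurate. The vector trajectory is linear only asymptotically, and the small scalar couplings to pions found in [4, 7] are not addressed. Within these limits, the mismatches of the scalar power corrections come from the choice of background and can be removed without changing the infrared boundary condition. The only restrictions that the general model places on power corrections are the identities (8).
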